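# Sharper lower bounds for $|e^\beta-\alpha|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve the Khémira–Voutier lower bound for $|e^\beta-\alpha|$, with $\alpha,\beta$ algebraic, in two ranges. First, we prove a general bound which gives $|e^\beta-\alpha|\ge|\beta|^{-8.27|\beta|}$ for integers of an imaginary quadratic field with $|\beta|$ large. The previous constants were $276.55\ldots$ in this generality and $19.183$ for rational integers. Second, for fixed $\beta\neq0$ of degree $d$, we prove a transcendence measure for $e^\beta$ whose exponent is linear in $d$ instead of quadratic. In particular, for real $\beta$ the irrationality exponent of $e^\beta$ is at most $2d$. The best general bound was Kappe's $4d^2-2d$.

## 1. Introduction

Let $\alpha$ and $\beta\ne0$ be complex algebraic numbers, and let $h$ be the absolute logarithmic Weil height. As in [KV], put
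$$D=\frac{[\mathbb Q(\alpha,\beta):\mathbb Q]}{[\mathbb R(\alpha,\beta):\mathbb R]},$$
and let $\mathcal A,\mathcal B\ge1$ satisfy
$$\log\mathcal A\ge Dh(\alpha)-\log^+|\alpha|,\qquad \log\mathcal B\ge Dh(\beta)-\log^+|\beta|.$$

### 1.1. Previous results

**Large $\beta$.** The main theorem of Khémira and Voutier [KV] gives $|e^\beta-\alpha|\ge E^{-KL}$ whenever the parameters $K,L,E$ satisfy an explicit inequality involving $D,\mathcal A,\mathcal B$ and $|\beta|$. For integers of an imaginary quadratic field with $|\beta|$ large, they deduce
$$|e^\beta-\alpha|\ge|\beta|^{-c|\beta|}\tag{1}$$
with $c=276.55\ldots$.

For rational integers, (1) was proved by Mahler with $c=40$ and then $33$ [M1, M2], by Mignotte with $c\approx21$ [Mi], and by Wielonsky with $c=19.183$ [Wi]. The last is the best value I know of. The general bound of Nesterenko and Waldschmidt [NW] depends polynomially on $D$, but has a numerical constant above $10^5$.

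**Fixed $\beta$.** Let $\beta$ have degree $d\ge2$. Let $w_n(e^\beta)$ be the infimum of the $w$ such that $|P(e^\beta)|\gg H(P)^{-w}$ for all nonzero $P\in\mathbb Z[X]$ of degree at most $n$. Here $H$ is the naive height.

Kappe [Ka] proved $w_1\le4d^2-2d-1$. Improving on Mahler and Zheng, Fischler and Rivoal [FR1] obtained a bound for $w_n$ that lies between
$$\bigl(2d^2+2d\sqrt{d^2-d}-d\bigr)n-1\quad\text{and}\quad(4d^2-2d)n-1,$$
and equals Kappe's for $n=1$. Their paper [FR2] gives $w_n\le d(n+1)^d-1$, which is better for a few small pairs $(d,n)$.

### 1.2. New results

**Theorem 1.** *Fix real numbers $D\ge1$, $a\ge0$, $\xi>0$ and $0<\eta<\pi/2$. Put*
$$G=2\log\cot\frac\eta2,\qquad A=\log\frac{\xi}{\eta\tan\eta}-\xi\Bigl(\frac{\pi}{4\eta}+a\Bigr)-(D-1)\log\frac{\pi e}4 .$$
*Suppose that $A>0$, and fix $c>(G-A)/(2\xi A)$. There is an effectively computable $b_0$, depending only on these numbers, with the following property. If $\alpha$ and $\beta\neq0$ are algebraic with data $D,\mathcal A,\mathcal B$, and*
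$$b\ge\max(b_0,|\beta|),\qquad\log\mathcal A+\tfrac12\operatorname{Re}\beta\le ab,$$
*then*
$$|e^\beta-\alpha|\ge(b^D\mathcal B)^{-cb}.$$

**Corollary 2.**

(i) *If $\alpha,\beta$ are integers of an imaginary quadratic field (for example rational integers) and $|\beta|$ exceeds an absolute constant, then*
$$|e^\beta-\alpha|\ge|\beta|^{-8.27|\beta|}.$$

(ii) *For all algebraic $\alpha$ and $\beta\ne0$, and all $b\ge\max(b_0(D),\,|\beta|+2\log\mathcal A)$,*
$$|e^\beta-\alpha|\ge(b^D\mathcal B)^{-c_Db},\qquad c_D=(3D+5.3)(\pi e/4)^{D-1}.$$

In §2.7 we check that Theorem 1 improves the asymptotic bound of [KV] for every $D$ and every fixed value of $\log\mathcal A/|\beta|$.

**Theorem 3.** *Let $F$ be a number field of degree $d$, let $\theta_1,\dots,\theta_n\in F$ be distinct, and let $\omega>dn$. Only finitely many $\mathbf a\in\mathbb Z^n\setminus\{0\}$ satisfy*
$$\prod_{\sigma:F\to\mathbb C}\bigl|a_1e^{\sigma\theta_1}+\dots+a_ne^{\sigma\theta_n}\bigr|\le H^{d-\omega},\qquad H=\max|a_i|.\tag{2}$$

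**Corollary 4.** *Let $\beta\neq0$ be algebraic of degree $d$. Put $d'=d$ if $\beta$ is real, and $d'=d/2$ otherwise. Then*
$$w_n(e^\beta)\le d'(n+1)-1 .$$
*Consequently $|e^\beta-\alpha|\gg_{\beta,n,\varepsilon}H(\alpha)^{-d'(n+1)-\varepsilon}$ for all algebraic $\alpha$ of degree at most $n$. For real $\beta$, the irrationality exponent of $e^\beta$ is at most $2d$.*

This beats the general bounds of §1.1 for every $d\ge2$ and $n\ge1$. Two special cases were known. One is the classical case of imaginary quadratic $\beta$. The other is $n=1$ for numbers such as $\beta=\sqrt2$, which follows from a theorem of Zudilin (see [FR3]).

**Limitations.** Unlike the criterion of [KV], our statements are asymptotic: we do not compute $b_0$ or the constants in Corollary 4. For large $D$, the bound of [NW] remains better than Theorem 1. Mahler's problem, whether $|e^n-m|\ge e^{-Cn}$ for positive integers $m,n$ (see [Wa]), is not settled here.

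### 1.3. Methods and credit

Theorem 1 uses Laurent's interpolation determinants [La], as do [NW] and [KV]. We differentiate both along the curve $Y=e^X$ and transversally to it. The use of weighted transversal derivatives was suggested by the recent method for the irrationality exponents of $\pi$ and of logarithms [O, LJZ], where $\alpha$ is fixed. We combine it with Fel'dman's polynomials, a congruence between the two derivations modulo large primes, and a conformal change of variable. The zero estimate is a version of the Wronskian argument in [NW, KV].

Theorem 3 uses the Siegel–Shidlovskii method, in the spirit of Chudnovsky's graded Padé approximations [Ch]. We filter a space of polynomials by powers of the whole product in (2). This makes the auxiliary number small at *all* archimedean places. Such filtrations, and the passage to a subspace of maximal slope, are borrowed from work on the subspace theorem [FW, CZ].

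## 2. Proof of Theorem 1

All asymptotic notation in this section refers to $b\to\infty$, and is uniform in $\alpha,\beta,\mathcal A,\mathcal B$. We use the prime number theorem in the effective forms
$$\vartheta(t),\ \psi(t)=t+O(t/\log t),\qquad\sum_{q\le t}\frac{\Lambda(q)}q=\log t-\gamma+o(1).$$

### 2.1. Parameters

Maximising over $\xi$ gives $A\le\log\bigl(4/(\pi e\tan\eta)\bigr)<G$. Put $v=(G-A)^2/G$, so that $(\sqrt G-\sqrt v)^2=A^2/G$. Choose $\kappa>0$ slightly smaller than $2A(G-A)/G$, so that
$$\frac\kappa2+(\sqrt G-\sqrt v)^2<A,\qquad\frac v{\kappa\xi}<c.\tag{3}$$

Put $\lambda=D\log b+\log\mathcal B$ and
$$T=\lfloor\log b\rfloor,\quad N=\Bigl\lceil\frac{b\lambda}{\kappa\xi}\Bigr\rceil,\quad S=NT,\quad K=\Bigl\lfloor\frac{bT}\xi\Bigr\rfloor,\quad L=\Bigl\lfloor\frac{\lambda T}\kappa\Bigr\rfloor,\quad V=vN.$$
Then $T\le\lambda$, $K\lambda\sim\kappa S$ and $Lb\sim\xi S$. For large $b$ we have $K\le S$ and $4L\le N$.

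Assume, for a contradiction, that $|e^\beta-\alpha|<e^{-cb\lambda}$. By (3) and $|\beta|\le b$, for large $b$ we can write
$$\alpha=e^{\beta+\epsilon},\qquad L|\epsilon|\le e^{-V}.\tag{4}$$

### 2.2. The determinant

Let $\partial=Y\,\partial/\partial Y$ and $\delta=\partial/\partial X+\partial$. Consider the matrix with entries
$$\delta^s\partial^\tau(X^kY^\ell)(j\beta,\alpha^j)=\ell^\tau e^{j\ell\epsilon}\,\frac{d^s}{dz^s}\bigl(z^ke^{\ell z}\bigr)\Big|_{z=j\beta},\tag{5}$$
where $0^0=1$. The indices are integers in the following ranges.

- Columns $(k,\ell)$: $\ |\ell|<L$ and $0\le k<\lfloor K(1-|\ell|/L)\rfloor$.
- Rows $(j,s,\tau)$: $\ j\in\{0,1\}$, $\ s,\tau\ge0$ and $s+N\tau<S$.

The number $M$ of columns satisfies $KL-2L\le M\le KL\le ST$. The number of rows is $M'=NT(T+1)$, so $M'-M=O(M/T)$. Summing over the columns gives
$$\sum k\sim\frac{MK}3,\qquad\sum|\ell|\sim\frac{ML}3,\qquad\sum\ell=0.$$
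Summing over any set of at least $M$ rows gives
$$\sum s=\frac{MS}3\bigl(1+O(1/T)\bigr),\qquad\sum\tau=\frac{MT}3\bigl(1+O(1/T)\bigr).\tag{6}$$

**Lemma 5.** *The matrix (5) has rank $M$.*

*Proof.* A nonzero kernel vector gives a polynomial $\sum_{\ell\in I}P_\ell(X)Y^\ell$ with all $P_\ell\neq0$. Put $n=|I|\le2L$ and $n'=\min(n,T)$. The functions $f_\ell=P_\ell(z)e^{\ell z}$ are linearly independent. Their Wronskian is an exponential times a nonzero polynomial $W$, and
$$\deg W\le\sum\deg P_\ell<\min(M,nK)\le n'S.$$

Fix $j$. By Vandermonde's determinant, the functions $\sum_\ell\ell^\tau e^{j\ell\epsilon}f_\ell$ with $0\le\tau<n$ form another basis of the span of the $f_\ell$. For $\tau<n'$, the function with index $\tau$ vanishes at $j\beta$ to order at least $N(T-\tau)$. Hence
$$\operatorname{ord}_{j\beta}W\ge\sum_{\tau<n'}\bigl(N(T-\tau)-2L\bigr)\ge n'\Bigl(\frac{N(T+1)}2-2L\Bigr)\ge\frac{n'S}2.$$
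The points $0$ and $\beta$ are distinct, so this contradicts the degree bound. ∎

Order the rows by increasing $s$, and select each row that is not in the span of the preceding rows. Let $\Delta\ne0$ be the determinant of the $M$ selected rows. Every omitted row is a combination of earlier selected rows. Therefore:

**(R)** *The determinant $\Delta$ is unchanged if we add to each selected row a linear combination of rows with smaller $s$, whether selected or not.*

The same holds after embedding $\mathbb Q(\alpha,\beta)$ in any field.

Put $\Sigma=\sum s$ and $\Pi=\prod s!$, both taken over the selected rows, and define
$$\Omega=\log\Pi-\Sigma\log(b/\xi).$$
We have $\log s!=s\log S+s\log(s/S)-s+O(\log S)$ and $\int_0^12(1-x)x\log x\,dx=-5/18$. Since $K/T\sim b/\xi$, it follows that
$$\Omega=\Sigma\Bigl(\log\frac{ST}K-\frac{11}6\Bigr)+o(MS).\tag{7}$$

For a place $\nu$ of $\mathbb Q(\alpha,\beta)$, let $|\cdot|_\nu$ extend the usual real or $p$-adic absolute value. Put
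$$\mathcal H_\nu=K^*\log^+|\beta|_\nu+L^*\bigl|\log|\alpha|_\nu\bigr|,$$
where $K^*=\sum\lceil k/2\rceil\sim MK/6$ and $L^*=\frac12\sum|\ell|\sim ML/6$ are sums over the columns.

### 2.3. The finite places

**Lemma 6.** *There are integers $E_p$, almost all zero, such that $\log|\Delta|_\nu\le-E_p\log p+\mathcal H_\nu$ for every $\nu\mid p$, and*
$$\sum_pE_p\log p\ge\Omega+\frac{MK}6\log b-o(MS).$$

*Proof.* Replace $X^k$ by the monic polynomial
$$g_k=X^{\lceil k/2\rceil}(X-\beta)^{\lfloor k/2\rfloor}.$$
This column operation preserves $\Delta$. For $\Phi\in\mathbb Z[x,y]$, write $\Phi^{(i)}$ for the $i$th derivative in $x$. Then
$$\Phi(\delta,\partial)(g_kY^\ell)(j\beta,\alpha^j)=\alpha^{j\ell}\sum_{i=\lfloor k/2\rfloor}^k\Phi^{(i)}(\ell,\ell)\,\frac{g_k^{(i)}(j\beta)}{i!},$$
and $g_k^{(i)}(j\beta)/i!\in\mathbb Z\,\beta^{k-i}$. So the powers of $\alpha$ and $\beta$ contribute at most $\mathcal H_\nu$ to the ultrametric bound for $\log|\Delta|_\nu$.

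It remains to find powers of $p$ dividing the integers $\Phi^{(i)}(\ell,\ell)$ for $\lfloor k/2\rfloor\le i\le k$. The original row has $\Phi=x^sy^\tau$, and (R) lets us modify it separately for each $p$. Put $Q=S/K\asymp\lambda$.

*Primes $p\le Q$.* Use $\Phi=x(x-1)\cdots(x-s+1)\,y^\tau$. Then $\Phi^{(i)}(\ell,\ell)$ is an integer combination of products of $s-i$ out of $s$ consecutive integers. For each prime power $q$, such a product contains at least $\lfloor s/q\rfloor-k$ multiples of $q$. So we may take
$$E_p=\sum_{m\ge1,\ p^m\le Q}\Bigl(\sum_{\text{selected rows}}\lfloor s/p^m\rfloor-\sum_{\text{columns}}k\Bigr).$$
Since $\psi(Q)\sum k\sim\Sigma$, this gives
$$\sum_{p\le Q}E_p\log p=\Sigma(\log Q-\gamma-1)+o(MS).\tag{8}$$

*Primes $Q<p\le b$.* Keep $\Phi=x^sy^\tau$. Since $i!$ divides $\Phi^{(i)}(\ell,\ell)$, we may take $E_p=\sum_{\text{columns}}\lfloor k/(2p)\rfloor$. Then
$$\sum_{Q<p\le b}E_p\log p\ge\frac{\sum k}2\bigl(\log b-\log Q-O(1)\bigr)-O(Mb)=\frac{MK}6\log b-o(MS).\tag{9}$$
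This also holds when the range of primes is empty.

*Primes $p>P_0:=\max(Q,b)$.* Let $r=r_p(s,\tau)\ge0$ be the largest integer such that $(j,s-rp,\tau+r)$ is a row index. By convexity, $(j,s-r'p,\tau+r')$ is a row index for all $0\le r'\le r$. So (R) allows
$$\Phi=x^{s-rp}(x^p-y)^ry^\tau.$$
At $(\ell,\ell)$, the polynomial $x^p-y$ and all its $x$-derivatives are divisible by $p$. By Leibniz's rule, $p^r$ divides every $\Phi^{(i)}(\ell,\ell)$. We take $E_p=\sum r_p$ over the selected rows.

We first sum over all rows. For fixed $j$ and $r\ge1$, the substitution $s'=s-rp$ identifies the rows having $r_p\ge r$ with the lattice points
$$s',\tau\ge0,\qquad s'+N\tau<S-r\max(p,N).$$
Their number is at least the area $\phi_r(p)/(2N)$ of this triangle, where $\phi_r(t)=(S-r\max(t,N))_+^2$.

We have $P_0=O(N/T)$, so $\vartheta(t)-\vartheta(P_0)=t(1+O(1/T))$ for $t\ge N$. The function $\phi_r$ is nonincreasing, and constant on $[0,N]$. For $1\le r<T$, partial summation therefore gives
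$$\sum_{p>P_0}\phi_r(p)\log p=\bigl(1+O(1/T)\bigr)\int_0^\infty\phi_r=\bigl(1+O(1/T)\bigr)N^3\Bigl((T-r)^2+\frac{(T-r)^3}{3r}\Bigr).$$
Moreover
$$\sum_{1\le r<T}\Bigl((T-r)^2+\frac{(T-r)^3}{3r}\Bigr)=\frac{T^3}3\Bigl(\log T+\gamma-\frac56+o(1)\Bigr).$$

For a single row, $r_p\le\lfloor S/\max(p,N)\rfloor$, so $\sum_pr_p\log p=O(S\log T)$. The $O(M/T)$ omitted rows thus account for only $o(MS)$. There are two values of $j$, and $N^2T^3/3=\Sigma(1+O(1/T))$. Hence
$$\sum_{p>P_0}E_p\log p\ge\Sigma\Bigl(\log T+\gamma-\frac56\Bigr)-o(MS).\tag{10}$$

Adding (8), (9) and (10), and using (7), proves the lemma. ∎

### 2.4. An arbitrary archimedean place

We use that $\arctan$ maps the unit disc conformally onto the strip $|\operatorname{Re}z|<\pi/4$.

**Lemma 7.** *For every archimedean place $\nu$,*
$$\log|\Delta|_\nu\le\Omega+\frac{MK}3\log b+\frac{MS}3\log\frac{\pi e}4+\mathcal H_\nu+o(MS).$$

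*Proof.* Identify $\alpha,\beta$ with their images under an embedding that defines $\nu$. With the columns $g_kY^\ell$, the entries are the $s$th derivatives at $z=0$ of
$$\alpha^{j\ell}\ell^\tau g_k(j\beta+z)e^{\ell z}.$$
Substitute $z=\frac{4b}{\pi\xi}\arctan w$. By (R), $\Delta$ equals $\Pi\,(\pi\xi/4b)^\Sigma$ times the determinant of the coefficients of $w^s$.

On $|w|=e^{-1/T}$ we have $|\operatorname{Re}z|\le b/\xi$ and $|z|=O(bT)$. Also
$$|g_k(j\beta+z)|\le(1+|z|)^k\max(1,|\beta|)^{\lceil k/2\rceil}.$$
Each of $K\log T$, $T\log L$, $S/T$ and $\log M$ is $o(S)$. By Cauchy's inequality, the logarithm of the modulus of the last determinant is at most
$$\log b\sum k+\frac b\xi\sum|\ell|+\mathcal H_\nu+o(MS).$$
The lemma follows because $(b/\xi)\sum|\ell|\sim MS/3$. ∎

### 2.5. The place where $\alpha$ is close to $e^\beta$

**Lemma 8.** *For the given embedding in $\mathbb C$,*
$$\log|\Delta|\le\Omega+\frac{MK}3\log b+\frac{MS}3\Bigl(\log\frac{\eta\tan\eta}\xi+\frac{\pi\xi}{4\eta}+(\sqrt G-\sqrt v)^2\Bigr)+o(MS).$$

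*Proof.* **Step 1: passing to the disc.** Put
$$\varphi(w)=\frac\beta2+\frac b\eta\arctan w,\qquad F_{k,\ell}=\varphi^ke^{\ell\varphi},\qquad\rho=\tan\frac{\eta\beta}{2b}.$$
Then $\varphi(-\rho)=0$, $\varphi(\rho)=\beta$ and $|\rho|\le\rho_0:=\tan(\eta/2)=e^{-G/2}$. Let $J(\rho)$ be the $M'\times M$ matrix with entries
$$\ell^\tau e^{j\ell\epsilon}\,F_{k,\ell}^{(s)}\bigl((2j-1)\rho\bigr)/s!,$$
and let $\Delta_1(\rho)$ be its minor on the selected rows. By (5) and (R),
$$|\Delta|\le\Pi\,\bigl(\eta(1+\rho_0^2)/b\bigr)^\Sigma\,|\Delta_1(\rho)|.\tag{11}$$

Now keep the functions $F_{k,\ell}$, the number $\epsilon$ and the selected rows fixed, and regard $\rho$ as a variable. By the maximum principle, it suffices to bound $\Delta_1(\rho)$ when $|\rho|=\rho_0$.

**Step 2: a common coordinate at the two points.** Put
$$u=\frac{w^2-\rho^2}{1-\bar\rho^2w^2}.$$
This map has two inverse branches $w_j(u)$, with $w_j(0)=(2j-1)\rho$. They are holomorphic and bounded by $1$ on $|u|<\rho_0^2=e^{-G}$. Also $|w_j'(0)|^{-1}=\varrho$, where $\varrho=2\rho_0/(1-\rho_0^4)$.

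Let $J'$ be the matrix with entries $\ell^\tau e^{j\ell\epsilon}\,[u^s]F_{k,\ell}(w_j(u))$, where $[u^s]$ denotes a Taylor coefficient. Then $J'=UJ$ for a triangular $M'\times M'$ matrix $U$. Its nonzero entries have the form $[u^s](w_j(u)-w_j(0))^{s'}$, so they have modulus at most $e^{O(S)}$. Its diagonal entries have modulus $\varrho^{-s}$.

By Jacobi's identity, each $M\times M$ minor of $U^{-1}$ is $\pm(\det U)^{-1}$ times a minor of $U$ of size $M'-M=o(M)$. By Cauchy–Binet and (6), some $M\times M$ minor $\Delta_2$ of $J'$ therefore satisfies
$$|\Delta_1(\rho)|\le\varrho^{MS/3}e^{o(MS)}|\Delta_2|.\tag{12}$$

**Step 3: expanding the rows.** Separating even and odd parts gives
$$F_{k,\ell}(w)=\sum_{\iota\in\{0,1\}}\sum_{m\ge0}c^{k,\ell}_{\iota,m}\,w^\iota u^m.$$
The region $|u|\le e^{-1/T}$ lies in a disc $|w|\le1-c_0/T$, where $c_0>0$ depends only on $\eta$. On this disc $|\varphi|=O(bT)$ and $|\operatorname{Re}(\varphi-\beta/2)|\le\pi b/(4\eta)$. For $m<S$, Cauchy's inequality gives
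$$\log|c^{k,\ell}_{\iota,m}|\le k\log b+\frac\ell2\operatorname{Re}\beta+\frac{\pi b}{4\eta}|\ell|+o(S).\tag{13}$$

Define the row vectors $\mathbf c_{\iota,m,t}=\bigl(c^{k,\ell}_{\iota,m}(\ell/L)^t\bigr)_{k,\ell}$. Expanding $e^{j\ell\epsilon}$ shows that row $(j,s,\tau)$ of $J'$ equals
$$\sum_{\iota}\sum_{m\le s}\sum_{t\ge\tau}L^\tau\,\bigl([u^{s-m}]\,w_j(u)^\iota\bigr)\,\frac{(jL\epsilon)^{t-\tau}}{(t-\tau)!}\;\mathbf c_{\iota,m,t}.$$
By Cauchy's inequality and (4), the coefficient of $\mathbf c_{\iota,m,t}$ has modulus at most
$$\frac{L^T}{(t-\tau)!}\exp\bigl((Gs+V\tau)-(Gm+Vt)\bigr).\tag{14}$$

**Step 4: counting indices.** Expand $\Delta_2$ by multilinearity. A term vanishes unless its $M$ triples $(\iota,m,t)$ are distinct. In that case the unit squares $[m,m+1]\times[t,t+1]$ fill a set of area $M$ in two copies of the positive quadrant.

Among sets of this area, the integral of $Gx+Vy$ is least on the two triangles $Gx+Vy\le\sqrt{MGV}$. Since $MGV\sim GvS^2$, we get
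$$\sum(Gm+Vt)\ge\frac23M\sqrt{MGV}-\frac{M(G+V)}2=\frac23MS\sqrt{Gv}-o(MS).$$
By (6), we also have $\sum(Gs+V\tau)=\frac13MS(G+v)+o(MS)$.

For each row, the factors $L^T/(t-\tau)!$ in (14) sum over $(\iota,m,t)$ to at most $2eSL^T=e^{o(S)}$. We bound each determinant of vectors $\mathbf c_{\iota,m,t}$ by (13), using $\sum\ell=0$. This yields
$$\log|\Delta_2|\le\frac{MK}3\log b+\frac{MS}3\Bigl(\frac{\pi\xi}{4\eta}+(\sqrt G-\sqrt v)^2\Bigr)+o(MS).$$
Combine this with (11) and (12), and note that $(1+\rho_0^2)\varrho=\tan\eta$. ∎

### 2.6. Conclusion

Let $\nu_0$ be the place of the given embedding. Give each place $\nu$ the weight $n_\nu$ equal to its local degree divided by that of $\nu_0$. Then $n_{\nu_0}=1$, and the weights above each place of $\mathbb Q$ sum to $D$. By the hypotheses, (4) and the product formula for $\alpha$,
$$\sum_{\nu\ne\nu_0}n_\nu\log^+|\beta|_\nu\le\log\mathcal B,\qquad\sum_{\nu\ne\nu_0}n_\nu\bigl|\log|\alpha|_\nu\bigr|\le2\log\mathcal A+\log|\alpha|\le2ab+1.$$

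Insert Lemmas 6, 7 and 8 into $\sum_\nu n_\nu\log|\Delta|_\nu=0$. The terms $\Omega$ cancel, and we obtain
$$0\le\frac{MK\lambda}6+\frac{MLab}3+\frac{MS}3\Bigl((D-1)\log\frac{\pi e}4+\log\frac{\eta\tan\eta}\xi+\frac{\pi\xi}{4\eta}+(\sqrt G-\sqrt v)^2\Bigr)+o(MS).$$
Dividing by $MS/3$ gives
$$0\le\frac\kappa2-A+(\sqrt G-\sqrt v)^2+o(1).$$
For large $b$ this contradicts (3). All error terms are effective, so Theorem 1 is proved. ∎

### 2.7. Corollary 2 and comparison with [KV]

*Proof of Corollary 2.* For (i) we have $D=1$ and may take $\mathcal A=\mathcal B=1$. Choose
$$b=|\beta|,\qquad a=\tfrac12,\qquad\eta=\tfrac2{15},\qquad\xi=0.28.$$
Then
$$A=\log\frac{2.1}{\tan(2/15)}-\frac{2.1\pi}4-0.14>0.9615,\qquad G=2\log\cot\frac1{15}<5.4132.$$
Hence $(G-A)/(2\xi A)<4.4517/0.53844<8.27$.

For (ii), keep $a=1/2$ and divide both $\eta$ and $\xi$ by $y=(\pi e/4)^{D-1}$. Since $\tan(\eta/y)\le(\tan\eta)/y$, we still have $A>0.9615$. Now $G\le2\log(15y)$, so
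$$\frac{G-A}{2\xi A}<y\bigl(8.28+2.82(D-1)\bigr)<c_D.\qquad∎$$

**Comparison.** Suppose that $|\beta|=b\to\infty$, that $\log\mathcal A=a'b$ with $a'$ fixed, and that $\mathcal B\le b^{O(1)}$. The optimisation in [KV, §4] turns their main theorem into the lower bound $(b^{D+1}\mathcal B)^{-(c'+o(1))b}$, where
$$c'=\min_E\frac{4(E+a')\log E}{x^2},\qquad x=\log E-D\log(2e)>0.$$
At the minimum, $E/(E+a')=2/x-1/\log E\ge1/x$. In particular $x\ge1$.

In Theorem 1 take $a=a'+\frac12$, $\eta=1/E$ and $\xi=x/(2E+2a')$. Then $\xi/\eta\ge\frac12$ and $\xi(\pi/(4\eta)+a)\le x/2$. It follows that $A>x/2+0.9$. Since $G\le2\log(2E)$, we also have $G-A<2\log E$. Hence $(G-A)/(2\xi A)<c'$. So Theorem 1 lowers the constant and also replaces $b^{D+1}$ by $b^D$.

## 3. Proof of Theorem 3

The notation of this section is independent of §2. Let $\mathbb K\subset\mathbb C$ be the Galois closure of $F$, and let $\mathcal O$ be its ring of integers. The *house* of an algebraic number is the largest modulus of its conjugates.

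We use Siegel's lemma in its standard form. A system of $m_1$ homogeneous linear equations in $m_2>m_1$ unknowns, with coefficients in $\mathcal O$ of house at most $Z\ge1$, has a nonzero solution in $\mathcal O^{m_2}$ of house at most $C(Cm_2Z)^{m_1/(m_2-m_1)}$, where $C=C(\mathbb K)$.

### 3.1. A filtered space

Suppose that (2) has infinitely many solutions. Among the homogeneous ideals of $\mathbb K[X_1,\dots,X_n]$ that vanish at infinitely many solutions, choose a maximal one, $\mathfrak p$. From now on we consider only solutions that are zeros of $\mathfrak p$.

By maximality, a homogeneous polynomial outside $\mathfrak p$ vanishes at only finitely many of these solutions. So $\mathfrak p$ is prime, and it does not contain all the $X_i$. The graded domain $\mathsf A=\mathbb K[X]/\mathfrak p$ therefore has $\dim\mathsf A_L\sim c_1L^r$ for some $c_1>0$ and $0\le r\le n-1$.

Let $\Gamma\subset\mathbb K$ be the additive group generated by all the $\sigma\theta_i$. It is free of finite rank, so the group ring $\mathsf R=\bigoplus_{\gamma\in\Gamma}\mathsf A\,x^\gamma$ is a domain. Put
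$$f=\prod_\sigma\sum_{i=1}^nX_i\,x^{\sigma\theta_i}\in\mathsf R.$$
This element is homogeneous of degree $d$ in $X$. It is nonzero because the $\theta_i$ are distinct.

Fix a basis of $\Gamma$, and let $\Gamma_B$ be the set of elements whose coordinates have modulus at most $B$. Put
$$V=\bigoplus_{\gamma\in\Gamma_B}\mathsf A_L\,x^\gamma.$$
For a nonzero $\mathbb K$-subspace $U\subset V$, define its *slope*
$$\mu(U)=\frac1{\dim U}\sum_{t\ge1}\dim(U\cap f^t\mathsf R).$$
Such a $U$ has an *adapted basis*. This is a basis $(v_i)$, together with integers $0\le t_i\le L/d$, such that $U\cap f^t\mathsf R$ is spanned by the $v_i$ with $t_i\ge t$. The slope is the mean of the $t_i$.

Suppose the exponents of $f$ lie in $\Gamma_{B_0}$. Multiplication by $f^t$ is injective, so
$$\dim(V\cap f^t\mathsf R)\ge|\Gamma_{B-tB_0}|\,\dim\mathsf A_{L-dt}.$$
Let first $B\to\infty$ and then $L\to\infty$. The resulting lower bound for $\mu(V)/L$ tends to
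$$\int_0^{1/d}(1-dy)^r\,\mathrm dy=\frac1{d(r+1)}\ge\frac1{dn}>\frac1\omega.$$
Fix $L$ and $B$ with $\mu(V)>L/\omega$.

Let $\Theta$ be the operator on $V$ that multiplies $\mathsf A_Lx^\gamma$ by $\gamma$. A subspace is $\Theta$-stable exactly when it is the sum of its intersections with the spaces $\mathsf A_Lx^\gamma$.

Slopes take only finitely many values. Among the nonzero $\Theta$-stable subspaces of maximal slope, choose $U$ of minimal dimension $m$, and put $\mu=\mu(U)$. Then $\mu>L/\omega$. Slopes of subspaces of $U$ are fractions with denominator at most $m$. Hence
$$\mu(U')\le\mu-m^{-2}\quad\text{for every nonzero $\Theta$-stable }U'\subsetneq U.\tag{15}$$

Fix an adapted basis $v_1,\dots,v_m$ of $U$, and fix $\varepsilon>0$ with
$$\varepsilon<m^{-2},\qquad(m+1)\varepsilon<\mu-L/\omega.\tag{16}$$
Implied constants below may depend on all these choices, but not on $N$ or $\mathbf a$.

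### 3.2. The auxiliary function

Let $N$ be a large integer and $K=\lceil(L-\mu+\varepsilon)N\rceil$. We seek a nonzero polynomial
$$P(z)=\sum_{k<K}p_k\frac{z^k}{k!},\qquad p_k\in\bigoplus_i\mathcal O\,v_i,$$
such that $R(z):=e^{-z\Theta}P(z)=\sum_iR_i(z)v_i$ satisfies
$$\operatorname{ord}_0R_i\ge N(L-t_i)\qquad(1\le i\le m).\tag{17}$$

We have $R^{(s)}(0)=\sum_k\binom sk(-\Theta)^{s-k}p_k$. So (17) is a system of $m(L-\mu)N$ equations in $mK$ unknowns. After clearing denominators, its coefficients have house $e^{O(N)}$. Siegel's lemma gives a solution of house $e^{O(N)}$. Then $R_i^{(s)}(0)$ has house $e^{O(N+s)}$ for every $s$.

Let $g\in\operatorname{Gal}(\mathbb K/\mathbb Q)$ act on power series through their coefficients. Summing the Taylor series and using (17), we get for $s=O(N)$
$$|(gR_i)^{(s)}(1)|\le\frac{e^{O(N)}}{\max(0,\,N(L-t_i)-s)!}\le e^{O(N)}N^{\,s-N(L-t_i)}.\tag{18}$$
The last step uses $k!\ge N^ke^{-N}$.

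We also have $R^{(s)}=e^{-z\Theta}P_s$, where $P_s=(d/dz-\Theta)^sP$ is a polynomial of degree less than $K$.

**Lemma 9.** *For large $N$, every nontrivial $\mathbb C$-linear combination of $R_1,\dots,R_m$ vanishes at $z=1$ to order at most $m\varepsilon N+3m^2$.*

*Proof.* Let $U'\subset U$ be the span of the Taylor coefficients of $R$, and put $m'=\dim U'$. Write $R=\sum_\gamma e^{-\gamma z}P_\gamma(z)$, where $P_\gamma$ is the component of $P$ in $\mathsf A_Lx^\gamma$. The exponentials are linearly independent over $\mathbb C[z]$. So a linear form annihilates $R$ if and only if it annihilates every $P_\gamma$. Thus $U'$ is spanned by the coefficients of the $P_\gamma$, and it is $\Theta$-stable.

Condition (17) says that, for every $s$, the coefficient of $z^s$ in $R$ lies in $f^t\mathsf R$ with $t=\max(0,\lceil L-s/N\rceil)$. Take an adapted basis of $U'$, with integers $t_i'$. The coordinates of $R$ in this basis then vanish at $0$ to orders at least $N(L-t_i')$.

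These coordinates are linearly independent, by the definition of $U'$. Since $R^{(s)}=e^{-z\Theta}P_s$, their Wronskian is an exponential times a nonzero polynomial $W$ of degree less than $m'K$. Moreover
$$\operatorname{ord}_0W\ge m'N\bigl(L-\mu(U')\bigr)-m'^2.$$
Therefore
$$0\le\operatorname{ord}_1W\le m'N\bigl(\mu(U')-\mu+\varepsilon\bigr)+2m^2.$$

For large $N$, (15) and (16) force $U'=U$. Hence $\operatorname{ord}_1W\le m\varepsilon N+2m^2$. Any nontrivial combination of the $R_i$ belongs to a basis of their span, so its order at $1$ is at most $\operatorname{ord}_1W+m-1$. ∎

### 3.3. A number all of whose conjugates are small

Since $U$ is $\Theta$-stable, it contains an element $u_0x^{\gamma_0}$ with $0\ne u_0\in\mathsf A_L$. There are solutions $\mathbf a$ of (2) with $u_0(\mathbf a)\neq0$ and $H$ arbitrarily large. Take one, and let $N$ be the largest integer with $N^N\le H^\omega$. Then $N\log N\sim\omega\log H$.

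Define the ring homomorphism
$$\operatorname{ev}:\mathsf R\to\mathbb K[[z]],\qquad u\,x^\gamma\mapsto u(\mathbf a)\,e^{\gamma z}.$$
The numbers $\operatorname{ev}(v_i)(1)$ are not all zero, because $u_0(\mathbf a)\ne0$. By Lemma 9, there is an integer $0\le s\le m\varepsilon N+3m^2$ such that
$$\zeta:=\sum_iR_i^{(s)}(1)\,\operatorname{ev}(v_i)(1)\ne0.$$

Write $P_s=\sum_\gamma P_{s,\gamma}(z,X)x^\gamma$. The relation $R^{(s)}=e^{-z\Theta}P_s$ gives the identity
$$\sum_iR_i^{(s)}(z)\,\operatorname{ev}(v_i)(z)=\sum_\gamma P_{s,\gamma}(z,\mathbf a)\tag{19}$$
in $\mathbb K[[z]]$. Its right side is a polynomial, so $\zeta\in\mathbb K$. Let $q$ be a common denominator for the matrix of $\Theta$ in the basis $(v_i)$ and for fixed polynomial representatives of the $v_i$. Then
$$q^{s+1}K!\,\zeta\in\mathcal O\setminus\{0\}.\tag{20}$$

The key point is that the series
$$\operatorname{ev}(f)=\prod_\sigma\sum_ia_ie^{(\sigma\theta_i)z}$$
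has rational coefficients. So every $g\in\operatorname{Gal}(\mathbb K/\mathbb Q)$ fixes it. By (2), its value at $1$ has modulus at most $H^{d-\omega}$.

Write $v_i=f^{t_i}u_i$, where $u_i\in\mathsf R$ is fixed and has degree $L-dt_i$ in $X$. For every $g$ we then have
$$|(g\operatorname{ev}(v_i))(1)|\ll H^{(d-\omega)t_i}H^{L-dt_i}\le H^LN^{-Nt_i}.$$
Apply $g$ to (19) and evaluate at $z=1$; all the series involved are entire. With (18), this gives
$$|g\zeta|\le e^{O(N)}H^LN^{s-NL}\qquad\text{for every }g.$$

The algebraic integer in (20) has a conjugate of modulus at least $1$. Hence
$$0\le(K+s-NL)\log N+L\log H+O(N)\le\Bigl(\frac L\omega-\mu+(m+1)\varepsilon+o(1)\Bigr)N\log N.$$
For large $H$ this contradicts (16). Theorem 3 is proved. ∎

*Proof of Corollary 4.* Apply Theorem 3 to $F=\mathbb Q(\beta)$ and the $n+1$ numbers $0,\beta,\dots,n\beta$, with $\mathbf a$ the coefficient vector of $P$. Every factor in (2) is $O(H)$. One factor is $|P(e^\beta)|$. If $\beta$ is not real, the complex conjugate embedding gives a second factor equal to it.

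So for every $\omega>d(n+1)$ and all but finitely many $P$,
$$\bigl(|P(e^\beta)|/H\bigr)^{d/d'}\gg H^{-\omega}.$$
The exceptions are absorbed in the constant, since $e^\beta$ is transcendental. This proves the bound for $w_n$.

If $P$ is the minimal polynomial of $\alpha$ and $|e^\beta-\alpha|\le1$, then $|P(e^\beta)|\ll H(\alpha)\,|e^\beta-\alpha|$. The remaining statements follow. ∎

## References

[Ch] G. V. Chudnovsky, *On some applications of diophantine approximations*, Proc. Nat. Acad. Sci. USA 81 (1984), 1926–1930.

[CZ] P. Corvaja, U. Zannier, *On a general Thue's equation*, Amer. J. Math. 126 (2004), 1033–1055.

[FW] G. Faltings, G. Wüstholz, *Diophantine approximations on projective spaces*, Invent. Math. 116 (1994), 109–138.

[FR1] S. Fischler, T. Rivoal, *A new transcendence measure for the values of the exponential function at algebraic arguments*, arXiv:2502.17992.

[FR2] S. Fischler, T. Rivoal, *Values of E-functions are not Liouville numbers*, arXiv:2301.01158.

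[FR3] S. Fischler, T. Rivoal, *Rational approximations to values of E-functions*, arXiv:2312.12043.

[Ka] L.-C. Kappe, *Zur Approximation von $e^\alpha$*, Ann. Univ. Sci. Budapest. Eötvös Sect. Math. 9 (1966), 3–14.

[KV] S. Khémira, P. Voutier, *Approximation diophantienne et approximants de Hermite-Padé de type I de fonctions exponentielles*, arXiv, January 2010.

[La] M. Laurent, *Linear forms in two logarithms and interpolation determinants*, Acta Arith. 66 (1994), 181–199.

[LJZ] Liu, Jiang, Zhang, *Irrationality exponents of logarithms of positive rational numbers*, arXiv:2610.10192.

[M1] K. Mahler, *On the approximation of logarithms of algebraic numbers*, Philos. Trans. Roy. Soc. London Ser. A 245 (1953), 371–398.

[M2] K. Mahler, *Applications of some formulae by Hermite to the approximation of exponentials and logarithms*, Math. Ann. 168 (1967), 200–227.

[Mi] M. Mignotte, *Approximations rationnelles de $\pi$ et quelques autres nombres*, Mém. Soc. Math. France 37 (1974), 121–132.

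[NW] Yu. Nesterenko, M. Waldschmidt, *On the approximation of the values of exponential function and logarithm by algebraic numbers*, arXiv:math/0002047.

[O] OpenAI, *The irrationality exponent of $\pi$ is 2*, preprint, 2026.

[Wa] M. Waldschmidt, *On a problem of Mahler concerning the approximation of exponentials and logarithms*, arXiv:math/0001155.

[Wi] F. Wielonsky, *Hermite–Padé approximants to exponential functions and an inequality of Mahler*, J. Number Theory 74 (1999), 230–249.
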